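\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Num}{\mathcal{N}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\Res}{Res}
\let\le\leqslant
\let\ge\geqslant

\numberwithin{equation}{section}

\begin{document}

\title[Specialization of preperiodic points]{Specialization of preperiodic points in one-parameter families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map of degree at least $2$ over $K(T)$, where $K$ is a number field.
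Olechnowicz proved that, for a density-one set of $t \in K$, specialization is a bijection from the $K(T)$-rational preperiodic points of $f$ to the $K$-rational preperiodic points of $f_t$.
We give a short proof in which both periods and tails are controlled by reduction modulo powers of one prime.
It needs no canonical heights, no Berkovich spaces, and no separate treatment of isotrivial families.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field.
A rational map $\phi \in K(z)$ of degree $d \ge 2$ has a finite set $\PrePer(\phi, K)$ of preperiodic points in $\P^1(K)$ \cite{Northcott},
and a conjecture of Morton and Silverman \cite{MortonSilverman} predicts a bound for its size depending only on $d$ and $[K : \Q]$.
A more tractable problem is to describe this set for a typical member of a family.
Given $f \in K(T)(z)$, write $f_t$ for the map obtained by setting $T = t$,
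and let $\Num(A, X)$ count the elements of a set $A \subseteq \P^1(K)$ of height at most $X$.
The subject of this note is the following theorem of Olechnowicz \cite[Theorem 4.1]{Olechnowicz}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\textit{Let $K$ be a number field, let $f \in K(T)(z)$ have degree at least $2$,
and let $E$ be the set of $t \in K$ at which specialization fails to give a bijection
\[
\PrePer(f, K(T)) \to \PrePer(f_t, K).
\]
Then $\Num(E, X) = o(\Num(K, X))$ as $X \to \infty$.}
\medskip

The proof in \cite{Olechnowicz} uses Hilbert's irreducibility theorem, Schanuel's theorem, and four further ingredients:
\begin{enumerate}[(i)]
\item Baker's finiteness theorem for canonical heights over function fields \cite{Baker}, when $f$ is not isotrivial;
\item an argument with totally invariant points of the Berkovich line, when $f$ is isotrivial \cite[Lemma 3.9]{Olechnowicz};
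\item the ``$mrp^e$'' description of periods under good reduction, together with a bound on $e$ \cite[Theorems 2.21 and 2.28]{Silverman};
\item the equidistribution of points of bounded height among the residue classes of a prime \cite[(4.2)]{Olechnowicz}.
\end{enumerate}
Our proof quotes only the theorems of Hilbert and Schanuel.

The main change is Lemma \ref{lem:tails}, which replaces (i) and (ii) by a few lines of combinatorics.
Once periods are bounded, there are only finitely many points at which a tail can join a cycle.
Any reduction that keeps the preimages of these points apart preserves the length of \emph{every} tail, and we can choose such a reduction with values in a finite set.
In place of (iii) we use a telescoping sum modulo $p^2$ (Lemma \ref{lem:periods}), since the size of the period bound is irrelevant.
In place of (iv) we use the pigeonhole principle (Lemma \ref{lem:count}), since an upper bound is enough.

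The overall plan is due to Olechnowicz: bound periods at a prime of good reduction, apply Hilbert's theorem to an equation $f^{k+1+N}(z) = f^{k+1}(z)$, and let the prime grow.
Lemma \ref{lem:periods} is a weak form of known results \cite{MortonSilverman, Zieve}, which Fakhruddin \cite{Fakhruddin} and Whang \cite{Whang} have greatly generalized.
Its proof is the usual multiplier argument, arranged like Minkowski's proof that congruence subgroups are torsion-free.
The conclusion of Lemma \ref{lem:tails} is also known, from \cite{Olechnowicz} or from Moriwaki's heights \cite{Moriwaki}.
Reduction was used in place of heights by Fakhruddin \cite{Fakhruddin} for periodic points over finitely generated fields, and by Kim \cite{Kim} for finite orbits of unramified morphisms.
Lemma \ref{lem:count} rests on Liouville's classical inequality.

Like the original, our proof gives no rate of decay.
For particular families much more is known; see \cite[\S\S 6--8]{Olechnowicz}, Le Boudec and Mavraki \cite{LeBoudecMavraki}, and the recent asymptotic formulas of Lee \cite{Lee} for polynomials over $\Q$.

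Section \ref{sec:background} fixes notation and states the two quoted theorems.
Section \ref{sec:spec} deals with the parameters that are good at a given prime.
Section \ref{sec:density} counts the remaining parameters and completes the proof.

\section{Background} \label{sec:background}

Throughout, $K$ is a number field of degree $n$ with ring of integers $O_K$.

\subsection{Height}

For each place $v$ of $K$, let $n_v$ be the local degree and let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$.
Put $|a, b|_v = \max\{|a|_v, |b|_v\}$.
The \emph{height} of $P = (a : b) \in \P^1(K)$ is $H(P) = \prod_v |a, b|_v^{n_v/n}$.
Schanuel's theorem \cite{Schanuel} gives a constant $c_K > 0$ with
\begin{equation} \label{eq:schanuel}
\Num(K, X) \sim c_K X^{2n}.
\end{equation}
A set $A \subseteq K$ has \emph{density zero} if $\Num(A, X) = o(\Num(K, X))$.

\subsection{Thin sets} \label{ss:hilbert}

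We use Hilbert's irreducibility theorem in the following form \cite[\S\S 9.1 and 9.7]{Serre}.
If a binary form $\Psi \in K[T][x, y]$ has no zero in $\P^1(K(T))$,
then the set of $t \in K$ for which $\Psi_t$ has a zero in $\P^1(K)$ is thin, and so has $O(X^n)$ elements of height at most $X$.
By \eqref{eq:schanuel}, this set has density zero.

\subsection{Dynamics}

The \emph{tail length} of a preperiodic point $P$ of a self-map $\phi$ is the least $s \ge 0$ such that $\phi^s(P)$ is periodic.
Applying $\phi$ lowers a positive tail length by one.
A self-map is injective on its periodic points,
and on a set with $k$ elements all tail lengths are less than $k$.

\subsection{Good reduction}

Let $\p$ be a prime of $K$, let $O \subset K$ be its local ring, and let $I$ be a nonzero proper ideal of $O$.
The finite set $\P^1(O/I)$ consists of the pairs over $O/I$ with a unit coordinate, up to multiplication by units.
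Scaling coordinates gives a reduction map $\P^1(K) \to \P^1(O/I)$, whose fibre through $\alpha \in O$ is $\alpha + I$.
When $I = \p O$ we call the fibres \emph{residue classes}.

A map $\phi \in K(z)$ has \emph{good reduction} at $\p$ if it is given by two binary forms over $O$ whose resultant is a unit,
that is, whose reductions have no common zero on the projective line over the algebraic closure of $O/\p O$.
In that case the iterates of $\phi$ also have good reduction,
and $\phi$ induces a self-map of $\P^1(O/I)$ compatible with reduction.

\section{Specialization} \label{sec:spec}

\subsection{Good parameters}

Let $f \in K(T)(z)$ have degree $d \ge 2$.
Write $f = (F : G)$, where $F, G \in O_K[T][x, y]$ are forms of degree $d$ whose coefficients have no common factor in $K[T]$.
Their resultant $R = \Res(F, G) \in O_K[T]$ is nonzero, and $f_t = (F_t : G_t)$ has degree $d$ exactly when $R(t) \ne 0$.

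If $P = (a : b)$ with $a, b \in K[T]$ coprime, put $P_t = (a(t) : b(t))$.
Two distinct points of $\P^1(K(T))$ have the same specialization for only finitely many $t$.
When $R(t) \ne 0$ we have $f(P)_t = f_t(P_t)$, so specialization maps
\[
\Gamma = \PrePer(f, K(T)) \quad\text{to}\quad \Gamma_t = \PrePer(f_t, K).
\]

\begin{defn}
The \emph{exceptional set} $E \subseteq K$ consists of the roots of $R$ together with the other parameters $t$ for which $\Gamma \to \Gamma_t$ is not bijective.
\end{defn}

For the rest of this section, fix a prime $\p$ that does not divide the leading coefficient of $R$ and has norm $\Nm \p > \deg R$.
Let $O$ be its local ring, and put
\[
W_\p = \{t \in O : R(t) \in O^\times\}.
\]
For $t \in W_\p$, the map $f_t$ has good reduction at $\p$.
The complement of $W_\p$ in $\P^1(K)$ is the union of at most $\deg R + 1$ of the $\Nm \p + 1$ residue classes.
In particular, $W_\p$ is infinite.

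\subsection{Periods and tails}

\begin{lem} \label{lem:periods}
There is an integer $N \ge 1$, depending only on $K$ and $\p$, with the following property.
If $\phi \in K(z)$ has good reduction at $\p$, then $\phi^N$ fixes every periodic point of $\phi$ in $\P^1(K)$.
\end{lem}

\begin{proof}
Let $p$ be the prime number below $\p$.
The ideal $I = p^2 O$ contains no prime number.
Put $m = (\#\P^1(O/I))!$ and $N = m^2$.

Let $\alpha \in \P^1(K)$ be periodic.
Conjugating by $1/z$ if necessary, we may assume $\alpha \in O$.
The reduction of $\alpha$ in $\P^1(O/I)$ has period dividing $m$, so $\psi = \phi^m$ maps $D = \alpha + I$ into itself.
Write $\psi = A/B$, where $A, B \in O[z]$ have no common zero modulo $\p$.
Since $\psi(D) \subseteq O$, the values of $B$ on $D$ are units.
Now
\[
\psi(w) - \psi(u) = \frac{C(u, w)}{B(u) B(w)} \, (w - u)
\]
for a polynomial $C$ over $O$.
For $u, w \in D$ the fraction is congruent modulo $I$ to $\lambda = C(\alpha, \alpha)/B(\alpha)^2$.
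By induction,
\begin{equation} \label{eq:slope}
\psi^j(w) - \psi^j(u) \in (\lambda^j + I)(w - u) \qquad (u, w \in D, \ j \ge 0).
\end{equation}

Suppose $\psi^m = \phi^N$ does not fix $\alpha$.
Then $\alpha$ has prime period $q$ under some iterate $g$ of $\psi^m$.
Put $\beta = g(\alpha) \ne \alpha$.
As $g^q$ fixes both $\alpha$ and $\beta$, \eqref{eq:slope} shows that $\lambda$ is a unit.
The order of $(O/I)^\times$ divides $m$, so $\lambda^m \equiv 1 \pmod I$.
Using \eqref{eq:slope} again,
\[
0 = \frac{g^q(\alpha) - \alpha}{\beta - \alpha}
= \sum_{i=0}^{q-1} \frac{g^i(\beta) - g^i(\alpha)}{\beta - \alpha}
\equiv q \pmod I,
\]
which is impossible.
\end{proof}

\begin{lem} \label{lem:tails}
With $N$ as above, there is an integer $k$ such that $f^{k+N}(P) = f^k(P)$ for all $P \in \Gamma$.
\end{lem}

\begin{proof}
If $P \in \Gamma$ is periodic, then Lemma \ref{lem:periods} gives $f^N(P)_t = P_t$ for the infinitely many $t \in W_\p$, and so $f^N(P) = P$.
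It remains to bound the tail lengths in $\Gamma$.

Since $d \ge 2$, the set $S = \{Q \in \P^1(K(T)) : f^{N+1}(Q) = f(Q)\}$ is finite.
Choose $t \in W_\p$, and then $j \ge 1$, so that the composite
\[
\rho : \P^1(K(T)) \to \P^1(K) \to \P^1(O/\p^j O)
\]
of specialization at $t$ and reduction is injective on $S$.
It intertwines $f$ with the self-map induced by $f_t$.
Let $k = \#\P^1(O/\p^j O)$.

Suppose $P \in \Gamma$ has tail length $s \ge 1$.
Then $Q = f^{s-1}(P)$ is not periodic, $Q' = f^N(Q)$ is periodic, and $f(Q) = f(Q')$.
Both points lie in $S$, so $\rho(Q)$ and $\rho(Q')$ are distinct points with the same image.
They cannot both be periodic, and $\rho(Q')$ is; hence $\rho(Q)$ is not.
Thus $\rho(P)$ has tail length at least $s$, which forces $s < k$.
\end{proof}

\begin{propn} \label{propn:good}
The set $E \cap W_\p$ has density zero.
\end{propn}

\begin{proof}
Let $(F^{(j)}, G^{(j)})$ be the $j$th iterate of the pair $(F, G)$, and put
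\[
\Phi = F^{(k+1+N)} G^{(k+1)} - F^{(k+1)} G^{(k+1+N)}.
\]
This form is nonzero because $d \ge 2$.
Its zeros in $\P^1(K(T))$ are the solutions of $f^{k+1+N}(P) = f^{k+1}(P)$, which by Lemma \ref{lem:tails} are exactly the points of $\Gamma$.
List these finitely many points as $(a_i : b_i)$ with $a_i, b_i \in K[T]$ coprime.
By Gauss's lemma,
\[
\Phi = \Psi \prod_i (b_i x - a_i y)^{e_i},
\]
where $e_i \ge 1$ and $\Psi \in K[T][x, y]$ has no zero in $\P^1(K(T))$.
By \S\ref{ss:hilbert}, for all $t \in W_\p$ outside a set of density zero,
$\Psi_t$ has no zero in $\P^1(K)$ and the points of $\Gamma$ have distinct specializations.
For such $t$, specialization is a bijection from $\Gamma$ to the zero set of $\Phi_t$, namely
\[
Z_t = \{Q \in \P^1(K) : f_t^{k+1+N}(Q) = f_t^{k+1}(Q)\}.
\]

By Lemma \ref{lem:periods}, $Z_t$ consists of all points of $\Gamma_t$ with tail length at most $k + 1$.
But each point of $Z_t$ comes from $\Gamma$, and so has tail length at most $k$.
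Therefore no point of $\Gamma_t$ has tail length $k + 1$, and consequently none has a longer tail.
So $Z_t = \Gamma_t$ and $t \notin E$.
\end{proof}

\section{Density of the exceptional set} \label{sec:density}

We now let the prime $\p$ vary.

\begin{thm} \label{thm:main}
Let $K$ be a number field and let $f \in K(T)(z)$ have degree at least $2$.
Then the exceptional set of $f$ satisfies $\Num(E, X) = o(\Num(K, X))$.
\end{thm}

All that is missing is an upper bound for the size of a residue class.

\begin{lem} \label{lem:count}
There is a constant $C_K$ such that, for every prime $\p$ of $K$ and every residue class $A \subset \P^1(K)$ modulo $\p$,
\[
\Num(A, X) \le C_K \frac{X^{2n}}{\Nm \p} \qquad \text{whenever } X \ge (\Nm \p)^{1/(2n)}.
\]
\end{lem}

\begin{proof}
Define $r \in (0, 1]$ by $r^n = \Nm \p / X^{2n}$.
Let $P = (a : b)$ and $P' = (a' : b')$ be distinct points of $A$ of height at most $X$, and put
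\[
\delta_v = \frac{|ab' - a'b|_v}{|a, b|_v \, |a', b'|_v}.
\]
The product formula gives $\prod_v \delta_v^{n_v} = (H(P) H(P'))^{-n} \ge X^{-2n}$.
Each finite place contributes at most $1$ to this product, and $\p$ contributes at most $1/\Nm \p$.
Hence
\begin{equation} \label{eq:liouville}
\prod_{v \mid \infty} \delta_v^{n_v} \ge r^n.
\end{equation}

For $v \mid \infty$, the number $\delta_v$ is at most twice the chordal distance from $P$ to $P'$ in $\P^1(K_v)$,
which is a circle if $n_v = 1$ and a sphere if $n_v = 2$.
Cut this space into $O(r^{-n_v})$ pieces of diameter less than $r/2$.
Since $\sum_{v \mid \infty} n_v = n$, this cuts $\prod_{v \mid \infty} \P^1(K_v)$ into at most $C_K r^{-n}$ boxes.
By \eqref{eq:liouville}, $P$ and $P'$ lie in different boxes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Section \ref{sec:spec} applies to every prime $\p$ of sufficiently large norm.
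For such a prime, $E \cap W_\p$ has density zero by Proposition \ref{propn:good},
and the rest of $E$ lies in at most $\deg R + 1$ residue classes.
Lemma \ref{lem:count} and \eqref{eq:schanuel} give
\[
\limsup_{X \to \infty} \frac{\Num(E, X)}{\Num(K, X)} \le \frac{C_K (\deg R + 1)}{c_K \Nm \p}.
\]
The right side tends to $0$ as $\Nm \p \to \infty$.
\end{proof}

\begin{rmk}
Some form of Hilbert's theorem is unavoidable, because Theorem \ref{thm:main} implies one.
Let $\Psi \in K[T][z]$ have degree at least $2$ in $z$ and no root in $K(T)$, and take $f(z) = z + \Psi(z)$.
A root of $\Psi_t$ in $K$ is a fixed point of $f_t$.
If $t \notin E$, that root equals $P_t$ for one of the finitely many $P \in \Gamma \setminus \{\infty\}$,
and then $t$ is a zero of the nonzero rational function $\Psi(P)$.
So the parameters $t$ for which $\Psi_t$ has a root in $K$ have density zero.
\end{rmk}

\begin{thebibliography}{99}

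\bibitem{Baker}
M.~Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem{Fakhruddin}
N.~Fakhruddin, \emph{Boundedness results for periodic points on algebraic varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{111} (2001), 173--178; arXiv:math/0212200.

\bibitem{Kim}
Y.~K. Kim, \emph{Upper bounds on the sizes of finite orbits for unramified morphisms}, arXiv:2508.12639.

\bibitem{LeBoudecMavraki}
P.~Le Boudec and N.~M. Mavraki, \emph{Arithmetic dynamics of random polynomials}, preprint, 2021.

\bibitem{Lee}
J.~Lee, \emph{The average number of rational preperiodic points of polynomials over $\Q$}, arXiv:2608.29383.

\bibitem{Moriwaki}
A.~Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. \textbf{140} (2000), 101--142.

\bibitem{MortonSilverman}
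P.~Morton and J.~H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no.~2, 97--110.

\bibitem{Northcott}
D.~G. Northcott, \emph{Periodic points on an algebraic variety}, Ann. of Math. (2) \textbf{51} (1950), 167--177.

\bibitem{Olechnowicz}
M.~Olechnowicz, \emph{Distribution of preperiodic points in one-parameter families of rational maps}, arXiv:2306.00933.

\bibitem{Schanuel}
S.~H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem{Serre}
J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{Silverman}
J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Mathematics 241, Springer, 2007.

\bibitem{Whang}
J.~P. Whang, \emph{On periodic orbits of polynomial maps}, arXiv:2305.13529.

\bibitem{Zieve}
M.~E. Zieve, \emph{Cycles of polynomial mappings}, Ph.D. thesis, University of California, Berkeley, 1996.

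\end{thebibliography}

\end{document}
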